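\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hd}{\mathscr{H}^{d-1}}
\newcommand{\Ld}{\mathscr{L}^{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[A short existence proof for volume preserving MCF]
{A short proof of the existence of weak solutions to volume preserving mean curvature flow in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
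\keywords{volume preserving mean curvature flow, Allen--Cahn equation, integral varifold}

\begin{document}

\begin{abstract}
We give a short proof of Takasao's theorem that an Allen--Cahn equation with a non-local penalty converges, in every dimension, to a global $L^2$-flow solving the volume preserving mean curvature flow. Rectifiability and integrality are proved at a fixed time, using only Modica's inequality and bounds on the energy and on the $L^2$-norm of the diffuse mean curvature. The multiplicity appears as the angle through which an explicit complex valued function turns along normal lines. The proof needs neither a parabolic monotonicity formula nor a density bound for the initial data. We also show that the flow is a BV-solution for a short time for every $C^1$ initial set.
\end{abstract}
\maketitle

\section{Introduction}
We work on the torus $\Omega=(\R/\mathbb{Z})^d$ with $d\ge2$. Open sets $U_t\subset\Omega$ with smooth boundaries $M_t$ move by volume preserving mean curvature flow when the normal velocity is
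\begin{equation}\label{vpmcf}
\vec v=\vec h-\lambda\vec\nu,\qquad
\lambda(t)=\frac1{\Hd(M_t)}\int_{M_t}\vec h\cdot\vec\nu\,d\Hd .
\end{equation}
Here $\vec h$ is the mean curvature vector and $\vec\nu$ is the inner unit normal. The multiplier $\lambda$ keeps the volume of $U_t$ fixed while the area of $M_t$ decreases.

Smooth solutions exist for all time if $U_0$ is convex (Gage \cite{Gage}, Huisken \cite{Hu87}) or close to a ball (Escher and Simonett \cite{ES}). For general data, Mugnai, Seis, and Spadaro \cite{MSS} and Laux and Simon \cite{LS} obtained distributional solutions, assuming that no area is lost in the approximation. Takasao constructed $L^2$-flows without this assumption, first for $d\le3$ \cite{T17} and then for all $d$ \cite{T}. The latter work adapts a penalization from \cite{MSS,KK} and uses the equation
\begin{equation}\label{ac}
\begin{cases}
\eps\varphi^\eps_t=\eps\Delta\varphi^\eps-\dfrac{W'(\varphi^\eps)}{\eps}+\lambda^\eps\sqrt{2W(\varphi^\eps)}&\text{in }\Omega\times(0,\infty),\\
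\varphi^\eps(\cdot,0)=\varphi^\eps_0&\text{in }\Omega,
\end{cases}
\end{equation}
where $W(s)=\frac12(1-s^2)^2$, $k(s)=s-\frac13s^3$, $\alpha\in(0,1)$, and
\[
\lambda^\eps(t)=\frac1{\eps^\alpha}\int_\Omega\bigl(k(\varphi^\eps_0(x))-k(\varphi^\eps(x,t))\bigr)\,dx .
\]

The hard part of \cite{T} is to show that the energy of $\varphi^\eps$ converges to an integral varifold. It follows Ilmanen \cite{Il} and Tonegawa \cite{To}. A parabolic monotonicity formula gives density bounds and a clearing-out lemma, and a space-time covering argument then shows that the discrepancy vanishes. Integrality requires in addition a barrier argument with a dyadic decomposition, a monotonicity formula with several centers, and a compactness statement at scale $\eps$. The last two are quoted from \cite{HT,To,TT}. Parts of this scheme remain in use in recent work such as \cite{LT,CDL}. For $d\le3$ one can instead apply the theorem of R\"oger and Sch\"atzle \cite{RS} at almost every time. Its higher dimensional version by Nguyen and Wang \cite{NW} requires the diffuse mean curvature to be bounded in $L^q$ with $q>d-1$, whereas the flow provides $q=2$.

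\bigskip

The purpose of this paper is to prove the main theorem of \cite{T} (Theorem \ref{main1} below) without any of these results. Our starting point is that \eqref{ac} preserves Modica's inequality $\eps|\nabla\varphi^\eps|\le1-(\varphi^\eps)^2$. Under this inequality, $q=2$ suffices in every dimension (Theorem \ref{static}). The proof has three parts.
\begin{enumerate}
\item One integration by parts shows that little energy lies near the wells of $W$. The elliptic monotonicity formula then gives the limit measure a positive density.
\item One blow-up gives the tangent plane and the vanishing of the discrepancy together.
\item Along lines normal to this plane, an explicit complex valued function turns through $\pi$ times the normalized energy of the line, up to a small error. It starts and ends near $\pm1$, so the multiplicity is an integer.
\end{enumerate}
Apart from basic measure theory and parabolic theory, we use only three textbook facts, which are stated in Section 2.1. The third part also determines the parity of the multiplicity. This helps us to prove the second theorem of \cite{T}, on BV-solutions, without its assumption that $U_0$ is close to a ball (Theorem \ref{main2}).

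Several ideas come from earlier work. The closest in method is that of De Rosa and Pigati \cite{DP}. For anisotropic critical points of bounded Morse index, they prove rectifiability through tangent measures of the stress tensor and integrality by slicing along normal lines. No stability is available here. Lemmas \ref{mono} and \ref{tangent} are versions of arguments of Allard \cite{Al72} and of Ambrosio and Soner \cite{AS}. Lemma \ref{const} is a form of Allard's strong constancy lemma \cite{Al86}; see \cite{Lin,DDG} for its use in related problems. Estimating the energy near the wells by testing with a function of $\varphi^\eps$ goes back at least to Chen \cite{Ch}; see also \cite{RS} and \cite[Lemma 5.1]{CDL}. The estimates of Section 3 are those of \cite{T}, which builds on \cite{Il,BS}, and we include their proofs. We have not seen Theorem \ref{static} or the rotating function elsewhere.

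\bigskip

Section 2 contains the definitions and the statements. In Section 3 we derive the estimates for \eqref{ac}, and in Section 4 we prove the fixed time theorem. The main theorems are proved in Section 5. Section 6 contains the constancy lemma and a remark on the approximate velocity.

\section{Preliminaries and main results}
\subsection{Notations and definitions}
We write $B_r(x)$ for open balls, $\omega_{n}$ for the volume of the unit ball of $\R^n$, and $A\cdot A'=\sum_{j,l}a_{jl}a'_{jl}$ for matrices. Functions and measures on $\Omega$ are extended periodically to $\R^d$ when needed.

Let $\mu$ be a Radon measure on $\Omega$, and put $\mu_{x,r}(E)=r^{1-d}\mu(x+rE)$. A hyperplane $P=T_x\mu$ is the approximate tangent space of $\mu$ at $x$, with multiplicity $\theta(x)\in(0,\infty)$, if $\mu_{x,r}\to\theta(x)\Hd\lfloor_P$ as $r\downarrow0$. We call $\mu$ rectifiable if $\mu=\theta\Hd\lfloor_M$ for a countably $(d-1)$-rectifiable set $M$. It is integral if moreover $\theta\in\N$ $\mu$-a.e., and it has unit density if $\theta=1$ $\mu$-a.e. We identify $T_x\mu$ with the orthogonal projection onto it. A field $\vec h$ is the generalized mean curvature vector of $\mu$ if $\int T_x\mu\cdot\nabla\zeta\,d\mu=-\int\vec h\cdot\zeta\,d\mu$ for all $\zeta\in C^1(\Omega;\R^d)$.

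\begin{definition}[$L^2$-flow \cite{MR}]\label{L2}
A family $\{\mu_t\}_{t\ge0}$ of Radon measures on $\Omega$ is an $L^2$-flow with generalized velocity $\vec v$ if it has the following properties for every $T>0$.
\begin{enumerate}
\item For a.e.\ $t$, the measure $\mu_t$ is integral and has a generalized mean curvature vector in $L^2(\mu_t;\R^d)$.
\item $\int_0^T\!\int|\vec v|^2\,d\mu_tdt<\infty$, and $\vec v\perp T_x\mu_t$ holds $d\mu_tdt$-a.e.
\item $\bigl|\int_0^T\!\int(\eta_t+\nabla\eta\cdot\vec v)\,d\mu_tdt\bigr|\le C_T\sup|\eta|$ for all $\eta\in C^1_c(\Omega\times(0,T))$.
\end{enumerate}
\end{definition}

The three facts mentioned in the introduction are the following.
\begin{enumerate}
\item[(F1)] (Besicovitch; see \cite[Chapter 2]{AFP}.) Let $\mu,\beta$ be Radon measures on $\Omega$ and $K>0$. Outside a set of $\mu$-measure at most $C(d)\beta(\Omega)/K$, we have
\begin{equation}\label{good}
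\beta(B_r(x))\le K\mu(B_r(x))\qquad\text{for all }r\in(0,\tfrac12).
\end{equation}
Also, $\mu$-a.e.\ point is a Lebesgue point of a given function in $L^1(\mu)$.
\item[(F2)] (\cite[Theorem 11.8]{Si}.) If $\mu$ has an approximate tangent space with multiplicity $\theta(x)$ at $\mu$-a.e.\ $x$, then $\mu=\theta\Hd\lfloor_M$ is rectifiable.
\item[(F3)] (Calder\'on--Zygmund; see \cite[Chapters II, III]{St}.) If $\Gamma$ is the fundamental solution of $\Delta$ on $\R^n$ and $F\in C_c^1(\R^n)$, then $\mathscr L^n(\{|\nabla^2(\Gamma*F)|>\tau\})\le C(n)\|F\|_{L^1}/\tau$ for all $\tau>0$. For $n=1$ this is Chebyshev's inequality.
\end{enumerate}

Set $\sigma=\int_{-1}^1\sqrt{2W}=\frac43$. With a function $u$ and a parameter $\eps>0$ we associate
\begin{gather*}
e=\frac{\eps|\nabla u|^2}2+\frac{W(u)}\eps,\qquad
\xi=\frac{\eps|\nabla u|^2}2-\frac{W(u)}\eps,\\
H=\Delta u-\frac{W'(u)}{\eps^2},\qquad
w=\frac{k(u)}\sigma+\frac12 .
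\end{gather*}
We call $\xi$ the discrepancy and $H$ the diffuse mean curvature. Differentiation gives
\begin{equation}\label{stress}
\dv(eI-\eps\nabla u\otimes\nabla u)=-\eps H\nabla u .
\end{equation}
By Modica's inequality we mean the pair of conditions
\begin{equation}\label{modica}
|u|<1,\qquad \eps|\nabla u|\le1-u^2 .
\end{equation}
They imply $\xi\le0$ and
\begin{equation}\label{basic}
\begin{gathered}
\eps|\nabla u|^2=e-|\xi|,\qquad \frac{(1-u^2)^2}\eps=e+|\xi|\le2e,\qquad \sigma|\nabla w|\le e,\\
0<\min\{w,1-w\}\le\frac{(1-u^2)^2}{\sigma}.
\end{gathered}
\end{equation}
The second line comes from $\frac23-k(s)=\frac13(1-s)^2(2+s)$.

\subsection{Assumptions for initial data}
Let $\eps_i\in(0,1)$ tend to $0$. We denote by $\varphi^{\eps_i}$ the solution to \eqref{ac} and put
\[
d\mu_t^{\eps_i}=\sigma^{-1}e\,dx,\qquad
d\tilde\mu_t^{\eps_i}=\sigma^{-1}\eps_i|\nabla\varphi^{\eps_i}|^2\,dx,\qquad
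\psi^{\eps_i}=\tfrac12(\varphi^{\eps_i}+1),
\]
where $e$ is formed with $u=\varphi^{\eps_i}(\cdot,t)$ and $\eps=\eps_i$. We assume the following.
\begin{enumerate}
\item[(A1)] $\varphi_0^{\eps_i}\in C^3(\Omega)$ satisfies \eqref{modica} with $\eps=\eps_i$.
\item[(A2)] $\mu_0^{\eps_i}$ converges to a Radon measure $\mu_0$.
\item[(A3)] $\psi^{\eps_i}(\cdot,0)\to\chi_{U_0}$ in $L^1(\Omega)$, where $0<\Ld(U_0)<1$.
\end{enumerate}
The hypotheses of \cite[Theorem 2.6]{T} include these, with $\mu_0=\Hd\lfloor_{M_0}$ and $M_0=\partial U_0$. (Numbers in \cite{T} refer to the arXiv version of January 2022.) The data used there have the form $\tanh(r_i/\eps_i)$, where $r_i$ is a truncated signed distance function of a smooth approximation of $U_0$. We do not need the further assumptions made there on density ratios and on higher derivatives.

\subsection{Main results}
The approximate velocity is $\vec v^{\,\eps}=-\varphi^\eps_t\nabla\varphi^\eps/|\nabla\varphi^\eps|^2$ where $\nabla\varphi^\eps\ne0$, and $\vec v^{\,\eps}=0$ elsewhere.

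\begin{theorem}\label{main1}
Let $d\ge2$ and assume (A1)--(A3). After passing to a subsequence, we have the following.
\begin{enumerate}
\item[(a)] For every $t\ge0$, $\mu^{\eps_i}_t$ converges to a Radon measure $\mu_t$, which is integral for a.e.\ $t$. There is a countable set $B$ such that $\mu_s(\Omega)\le\mu_t(\Omega)$ whenever $t<s$ and $t,s\in[0,\infty)\setminus B$.
\item[(b)] There is $\psi\in BV_{loc}(\Omega\times[0,\infty))\cap C^{1/2}_{loc}([0,\infty);L^1(\Omega))$ with $\psi(\cdot,0)=\chi_{U_0}$ such that $\psi^{\eps_i}\to\psi$ in $L^1_{loc}(\Omega\times[0,\infty))$ and a.e. For every $t\ge0$, $\psi(\cdot,t)$ is the characteristic function of a set $U_t$, and
\[
\Ld(U_t)=\Ld(U_0),\qquad \|\nabla\psi(\cdot,t)\|\le\mu_t .
\]
\item[(c)] For every $T>0$, $\lambda^{\eps_i}$ is bounded in $L^2(0,T)$ and converges weakly there to a function $\lambda\in L^2_{loc}([0,\infty))$.
\item[(d)] Let $\vec\nu$ be the inner unit normal of $U_t$. There is $\vec f\in L^2_{loc}([0,\infty);L^2(\mu_t)^d)$ such that, for all $\zeta\in C_c(\Omega\times[0,\infty);\R^d)$,
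\begin{align*}
&\lim_{i\to\infty}\frac1\sigma\int_0^\infty\!\!\int_\Omega-\lambda^{\eps_i}\sqrt{2W(\varphi^{\eps_i})}\,\nabla\varphi^{\eps_i}\cdot\zeta\,dxdt\\
&\qquad=\int_0^\infty\!\!\int_\Omega\vec f\cdot\zeta\,d\mu_tdt
=\int_0^\infty\!\!\int_\Omega-\lambda\vec\nu\cdot\zeta\,d\|\nabla\psi(\cdot,t)\|dt .
\end{align*}
\item[(e)] The generalized mean curvature vector $\vec h$ of $\mu_t$ lies in $L^2_{loc}([0,\infty);L^2(\mu_t)^d)$, and $\{\mu_t\}$ is an $L^2$-flow with generalized velocity $\vec v=\vec h+\vec f$. For $\zeta$ as in (d),
\begin{equation}\label{velocity}
\begin{split}
\int_0^\infty\!\!\int_\Omega\vec v\cdot\zeta\,d\mu_tdt
&=\lim_{i\to\infty}\int_0^\infty\!\!\int_\Omega\vec v^{\,\eps_i}\cdot\zeta\,d\tilde\mu^{\eps_i}_tdt\\
&=\lim_{i\to\infty}\iint_{G_i}\vec v^{\,\eps_i}\cdot\zeta\,d\mu^{\eps_i}_tdt ,
\end{split}
\end{equation}
where $G_i=\{(x,t):|\xi|\le\eps_i|\nabla\varphi^{\eps_i}|^2\}$. For every $T$, the $d\mu^{\eps_i}_tdt$-measure of $(\Omega\times[0,T])\setminus G_i$ tends to $0$.
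\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem 2.6]{T} under weaker hypotheses, with two points made precise. First, integrality is asserted for a.e.\ $t$, as in Definition \ref{L2} and in \cite[Theorem 4.13]{T}. Second, the last integral in \eqref{velocity} is printed in \cite{T} without the restriction to $G_i$, while the proof given there treats the integral against $\tilde\mu_t^{\eps_i}$. Some such modification is necessary: for the initial data of \cite{T}, the field $\vec v^{\,\eps_i}$ is not locally $d\mu^{\eps_i}_tdt$-integrable (see Remark \ref{nonint}).
\end{remark}

The second result contains \cite[Theorem 2.8]{T}, where $U_0$ is also required to be almost optimal in the isoperimetric inequality.

\begin{theorem}\label{main2}
In Theorem \ref{main1}, let $U_0$ be an open set with $C^1$ boundary $M_0$, and let $\mu_0=\Hd\lfloor_{M_0}$. Then there is $T_1>0$, depending only on $d$ and $U_0$, with the following properties.
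\begin{enumerate}
\item[(a)] For a.e.\ $t\in(0,T_1)$ we have $\mu_t=\|\nabla\psi(\cdot,t)\|=\Hd\lfloor_{\partial^*U_t}$. In particular, $\vec h$ is the generalized mean curvature vector of the reduced boundary $\partial^*U_t$.
\item[(b)] For a.e.\ $t\in(0,T_1)$, both equations in \eqref{vpmcf} hold with $\partial^*U_t$ in place of $M_t$ (the first one $\Hd$-a.e.), and $\int_{\partial^*U_t}\vec v\cdot\vec\nu\,d\Hd=0$. For all $\eta\in C^1_c(\Omega\times(0,T_1))$,
\begin{equation}\label{BV}
\int_0^{T_1}\!\!\int_{U_t}\eta_t\,dxdt=\int_0^{T_1}\!\!\int_{\partial^*U_t}\eta\,\vec v\cdot\vec\nu\,d\Hd dt .
\end{equation}
\end{enumerate}
\end{theorem}

\section{Energy and pointwise estimates}
In Sections 3 and 5 we write $\eps=\eps_i$ and $\varphi=\varphi^{\eps_i}$, and we form $e,\xi,H,w$ with $u=\varphi(\cdot,t)$. Discarding finitely many $i$, we assume $\mu_0^\eps(\Omega)\le\mu_0(\Omega)+1$. In these sections, constants $C$ depend only on $d$, $\Ld(U_0)$, and $\mu_0(\Omega)$, and constants $C_T$ may also depend on $T$.

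\subsection{Pointwise estimates}
\begin{proposition}\label{pointwise}
The solution $\varphi$ exists for all time, is smooth for $t>0$, and satisfies \eqref{modica} for every $t\ge0$.
\end{proposition}
\begin{proof}
Regard $\lambda^\eps$ as a given continuous function on the interval of existence. The reaction term is locally Lipschitz in $\varphi$ and vanishes at $\pm1$, so comparison with spatially constant solutions gives $|\varphi|<1$. Thus $|\lambda^\eps|\le\frac43\eps^{-\alpha}$, and standard parabolic theory gives global existence, smoothness for $t>0$, and continuity of $\varphi_t$, $\nabla\varphi$, $\nabla^2\varphi$ up to $t=0$.

Write $\varphi=\tanh(r/\eps)$ and $z=|\nabla r|^2-1$. The gradient bound in \eqref{modica} says that $z\le0$. Equation \eqref{ac} becomes $r_t=\Delta r-2\varphi z/\eps+\lambda^\eps$, whence
\[
z_t=\Delta z-2|\nabla^2r|^2-\frac{4\varphi}\eps\nabla r\cdot\nabla z-\frac{4(1-\varphi^2)|\nabla r|^2}{\eps^2}\,z .
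\]
Since $z(\cdot,0)\le0$, the maximum principle gives $z\le0$.
\end{proof}

\subsection{Energy estimates}
We can now write \eqref{ac} as
\begin{equation}\label{ac2}
\eps\varphi_t=\eps H+\lambda^\eps(1-\varphi^2).
\end{equation}
For $\eta\in C^1(\Omega\times[0,\infty))$, integration by parts gives
\begin{equation}\label{local}
\sigma\frac d{dt}\int_\Omega\eta\,d\mu_t^\eps=\int_\Omega\bigl(\eta_te-\eps\eta H\varphi_t-\eps\varphi_t\nabla\varphi\cdot\nabla\eta\bigr)\,dx .
\end{equation}
Put $E^\eps(t)=\sigma\mu^\eps_t(\Omega)+\frac12\eps^\alpha\lambda^\eps(t)^2$. Taking $\eta=1$ and using \eqref{ac2}, $\lambda^\eps(0)=0$, and $\eps^\alpha(\lambda^\eps)'=-\int(1-\varphi^2)\varphi_t\,dx$, we obtain
\begin{equation}\label{energy}
E^\eps(T)+\int_0^T\!\!\int_\Omega\eps\varphi_t^2\,dxdt=\sigma\mu_0^\eps(\Omega)\le C .
\end{equation}
By \eqref{basic}, \eqref{energy}, and the Cauchy--Schwarz inequality, for $0\le t_1<t_2$ and $t\ge0$,
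\begin{equation}\label{wbounds}
\begin{gathered}
\int_\Omega|\nabla w|\,dx\le\mu_0^\eps(\Omega),\qquad
\int_{t_1}^{t_2}\!\!\int_\Omega|w_t|\,dxdt\le C\sqrt{t_2-t_1},\\
\int_\Omega(1-\varphi^2)^2dx\le C\eps,\qquad
\Bigl|\int_\Omega\bigl(w(x,t)-w(x,0)\bigr)dx\Bigr|=\frac{\eps^\alpha|\lambda^\eps|}\sigma\le C\eps^{\alpha/2}.
\end{gathered}
\end{equation}
Since $|w-\psi^\eps|\le1-\varphi^2$, we have $w-\psi^\eps\to0$ in $L^1(\Omega)$, uniformly in $t$. Consider the compact subset
\[
\mathcal K=\{\chi_U:\Ld(U)=\Ld(U_0),\ \|\nabla\chi_U\|(\Omega)\le\mu_0(\Omega)\}
\]
of $L^1(\Omega)$. By \eqref{basic}, \eqref{wbounds}, (A3), and compactness in $BV$, every $L^1$ limit of $w(\cdot,t_i)$ with arbitrary times $t_i$ lies in $\mathcal K$, and such sequences are precompact. Hence
\begin{equation}\label{K}
\sup_{t\ge0}\dist_{L^1}(w(\cdot,t),\mathcal K)\to0\qquad\text{as }i\to\infty .
\end{equation}

\begin{lemma}\label{multiplier}
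For all large $i$ and all $T>0$,
\begin{gather}
\int_0^T|\lambda^\eps|^2dt\le C\bigl(T+\mu_0^\eps(\Omega)-\mu_T^\eps(\Omega)\bigr),\label{lam}\\
\int_0^T\Bigl(|\lambda^\eps|^2+\int_\Omega\eps H^2dx\Bigr)dt\le C_T .\label{willmore}
\end{gather}
\end{lemma}
\begin{proof}
The functional $J(g)=\sup\{\int_\Omega g\dv\zeta\,dx:\|\zeta\|_{C^1}\le1\}$ is Lipschitz on $L^1(\Omega)$ and vanishes only on constants. It therefore has a positive minimum $2c$ on $\mathcal K$. By \eqref{K}, $J(w(\cdot,t))\ge c$ for all $t$ when $i$ is large. Multiplying \eqref{ac2} by $\nabla\varphi\cdot\zeta$ and using \eqref{stress}, we find
\[
\sigma\lambda^\eps\int_\Omega w\dv\zeta\,dx=\int_\Omega(eI-\eps\nabla\varphi\otimes\nabla\varphi)\cdot\nabla\zeta\,dx-\int_\Omega\eps\varphi_t\nabla\varphi\cdot\zeta\,dx .
\]
Thus $|\lambda^\eps|^2\le C(1+\int\eps\varphi_t^2\,dx)$, and \eqref{lam} follows from \eqref{energy}. By \eqref{ac2} and \eqref{basic} we have $\eps H^2\le2\eps\varphi_t^2+4|\lambda^\eps|^2e$, which gives \eqref{willmore}.
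\end{proof}

\section{Rectifiability and integrality}
\subsection{Assumptions}
This section deals with functions of $x$ alone and does not use Section 3. Its goal is the following theorem.

\begin{theorem}\label{static}
Let $\eps_i\to0$, and let $u_i\in C^3(\Omega)$ satisfy \eqref{modica} with $\eps=\eps_i$. Denote the associated quantities by $e_i,H_i,w_i$. Suppose that
\[
\sup_i\int_\Omega(e_i+\eps_iH_i^2)\,dx<\infty,\qquad \mu_i:=\sigma^{-1}e_i\,dx\to\mu,\qquad w_i\to\psi\ \text{ in }L^1(\Omega).
\]
Then $\mu$ is integral. If $\mu$ has unit density, then $\mu=\|\nabla\psi\|$.
\end{theorem}

We call $(\mu,N,\beta)$ \emph{admissible} if $\mu$ and $\beta$ are Radon measures on $\Omega$, $N$ is a Borel field of symmetric matrices with $N\ge0$ and $\tr N\le1$, and
\begin{equation}\label{adm}
\Bigl|\int_\Omega(I-N)\cdot\nabla\zeta\,d\mu\Bigr|\le\int_\Omega|\zeta|\,d\beta\qquad\text{for all }\zeta\in C^1(\Omega;\R^d).
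\end{equation}
In the setting of the theorem, put
\[
N_i=\frac{\eps_i\nabla u_i\otimes\nabla u_i}{e_i},\qquad d\beta_i=\sigma^{-1}\eps_i|H_i||\nabla u_i|\,dx .
\]
Then $(\mu_i,N_i,\beta_i)$ is admissible by \eqref{stress} and \eqref{basic}, and $\beta_i(\Omega)$ is bounded by the Cauchy--Schwarz inequality. Passing to a subsequence, we have $\beta_i\to\beta$ and $N_i\mu_i\to N\mu$, and $(\mu,N,\beta)$ is admissible.

\subsection{Rectifiability}
The first two lemmas hold for any admissible triple $(\mu,N,\beta)$.

\begin{lemma}\label{mono}
If \eqref{good} holds at $x$, then $\exp(Kr)\,r^{1-d}\mu(B_r(x))$ is nondecreasing in $r\in(0,\frac12)$.
\end{lemma}
\begin{proof}
Let $x=0$. Take a smooth nonincreasing function $g$ on $[0,\infty)$ that equals $1$ near $0$ and vanishes on $[1,\infty)$. Put $m(r)=\int g(|y|/r)\,d\mu(y)$ and use $\zeta(y)=g(|y|/r)y$ in \eqref{adm}. Since $\tr(I-N)\ge d-1$, $I-N\le I$, and $g'\le0$, we get
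\[
(d-1)m(r)-rm'(r)\le r\int g(|y|/r)\,d\beta(y)\le Krm(r).
\]
So $\exp(Kr)r^{1-d}m(r)$ is nondecreasing. Now let $g\uparrow\chi_{[0,1)}$.
\end{proof}

\begin{lemma}\label{tangent}
Suppose that $\limsup_{r\downarrow0}r^{1-d}\mu(B_r(x))>0$ for $\mu$-a.e.\ $x$. Then $\mu$ is rectifiable. Moreover, for $\mu$-a.e.\ $x$, the space $T_x\mu$ exists and $N(x)=n\otimes n$, where $n$ is a unit normal to $T_x\mu$.
\end{lemma}
\begin{proof}
By (F1), $\mu$-a.e.\ $x$ is a Lebesgue point of $N$ at which \eqref{good} holds for some $K$. By Lemma \ref{mono} and the hypothesis, we may also assume that $\theta=\lim_{r\downarrow0}\mu(B_r(x))/(\omega_{d-1}r^{d-1})$ exists in $(0,\infty)$. The measures $\mu_{x,r}$ are then locally bounded, and any subsequential limit $\bar\mu$ as $r\downarrow0$ satisfies
\begin{equation}\label{cone}
\bar\mu(B_R(0))=\theta\omega_{d-1}R^{d-1}\qquad\text{for all }R>0 .
\end{equation}
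Rescale \eqref{adm} and note that $r^{2-d}\beta(B_{Rr}(x))=O(r)$. This gives
\[
\int(I-N(x))\cdot\nabla\zeta\,d\bar\mu=0\qquad\text{for all }\zeta\in C^1_c(\R^d;\R^d),
\]
so $\bar\mu$ is invariant under translations in the range of $I-N(x)$.

Since $N(x)\ge0$ and $\tr N(x)\le1$, this range contains a hyperplane $P=n^\perp$, $|n|=1$. Thus $\bar\mu=\Hd\lfloor_P\times\kappa$ for a measure $\kappa$ on the line $\R n$, and \eqref{cone} reads
\[
\int_\R(1-\tau^2/R^2)_+^{(d-1)/2}\,d\kappa(\tau)=\theta\qquad\text{for all }R>0 .
\]
Letting $R\to0$ and $R\to\infty$, we see that $\kappa(\{0\})=\theta=\kappa(\R)$. Hence $\bar\mu=\theta\Hd\lfloor_P$. This measure is not invariant in the direction $n$, so the range of $I-N(x)$ is exactly $P$. Therefore $N(x)n=n$, and $\tr N(x)\le1$ forces $N(x)=n\otimes n$. In particular $\bar\mu$ does not depend on the subsequence, so $P=T_x\mu$, and (F2) applies.
\end{proof}

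\begin{lemma}\label{density}
The measure $\mu$ of Theorem \ref{static} satisfies the hypothesis of Lemma \ref{tangent}.
\end{lemma}
\begin{proof}
Fix $b\in(0,\frac12)$, and drop the index $i$ from $u$, $\eps$, and $H$. The Lipschitz function $g(s)=s\min\{1-s^2,b\}$ satisfies $g'\le b$ on $(-1,1)$. Multiplying the definition of $H$ by $\eps g(u)$ and integrating by parts, we obtain
\[
\int_\Omega\frac{2u(1-u^2)g(u)}\eps\,dx=\int_\Omega\eps g'(u)|\nabla u|^2dx+\int_\Omega\eps Hg(u)\,dx\le C(b+\eps),
\]
with $C$ independent of $b$ and $i$. For the last term we used $2|Hg(u)|\le\eps H^2+(1-u^2)^2/\eps$. The integrand on the left is nonnegative. Where $1-u^2\le b$, it is at least $(1-u^2)^2/\eps\ge e_i$. Hence
\[
\mu_i(\{1-u^2\le b\})\le C(b+\eps).
\]
Let $F_i$ be the set of points where $1-u^2>b$ and \eqref{good} holds for $\mu_i,\beta_i$ with $K=1/b$. By (F1), $\mu_i(\Omega\setminus F_i)\le C(b+\eps)$.

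Let $x\in F_i$ and $r_0=b\eps/4$. Since $|\nabla u|\le1/\eps$, we have $1-u^2\ge b/2$ and hence $e_i\ge b^2/(8\eps)$ on $B_{r_0}(x)$. By Lemma \ref{mono}, there is $c=c(b,d)>0$ such that
\[
\mu_i(B_r(x))\ge cr^{d-1}\qquad\text{for }r_0\le r<\tfrac12 .
\]
Let $F=\bigcap_j\overline{\bigcup_{i\ge j}F_i}$. For $x\in F$ and $r<\frac14$, it follows that $\mu(\overline{B_{2r}(x)})\ge cr^{d-1}$. On the other hand, a compact subset of the open set $\Omega\setminus F$ misses $F_i$ for all large $i$, so $\mu(\Omega\setminus F)\le Cb$. Letting $b\to0$ finishes the proof.
\end{proof}

\subsection{Integrality}
\begin{proof}[Proof of Theorem \ref{static}]
By Lemmas \ref{tangent} and \ref{density}, $\mu$ is rectifiable. Fix a point as in the proof of Lemma \ref{tangent}, with multiplicity $\theta$. Choose coordinates $y=(y',y_d)$ in which this point is $0$ and the tangent space is $P=\{y_d=0\}$. We write $\nabla'$ and $\Delta'$ for derivatives in $y'$, and $Q_R=\{|y'|<R,\ |y_d|<R\}$.

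\medskip
\emph{Step 1: blow-up.}
For $r>0$, the function $u_i(r\,\cdot)$ satisfies \eqref{modica} with parameter $\eps_i/r$. The integrals over $Q_2$ of its quantities $e-\eps(\partial_du)^2$, $\eps|H||\nabla u|$, and $\eps^3H^2$ are, respectively,
\[
\sigma r^{1-d}\int_{Q_{2r}}(1-(N_i)_{dd})\,d\mu_i,\qquad
\sigma r^{2-d}\beta_i(Q_{2r}),\qquad
\eps_i^2r^{1-d}\int_{Q_{2r}}\eps_iH_i^2\,dx .
\]
All three tend to $0$ if we take first the upper limit as $i\to\infty$ and then let $r\to0$. Indeed, $0$ is a Lebesgue point of $N$ with $N_{dd}(0)=1$, and $\mu(B_r(0))$ and $\beta(B_r(0))$ are $O(r^{d-1})$. So we can choose $r_j\to0$ and $i_j\to\infty$ such that $u=u_{i_j}(r_j\,\cdot)$ and $\eps=\eps_{i_j}/r_j$ satisfy $\eps\to0$ and
\begin{gather}
\sigma^{-1}e\,dy\to\theta\Hd\lfloor_P,\qquad w-\psi(r_j\,\cdot)\to0\ \text{ in }L^1(Q_2),\label{b1}\\
\int_{Q_2}\bigl(e-\eps(\partial_du)^2+\eps|H||\nabla u|+\eps^3H^2\bigr)\,dy\to0 .\label{b2}
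\end{gather}
From now on the index $j$ is suppressed and limits are taken as $j\to\infty$. Put
\[
a=\frac{(1-u^2)^2}{\sigma\eps},\qquad p=\frac{\eps\,\partial_du}{1-u^2}\in[-1,1].
\]
Then
\[
2\bigl(e-\eps(\partial_du)^2\bigr)=\sigma a(1-p^2)+\eps|\nabla'u|^2,\qquad
2(\sigma a-e)=\sigma a(1-p^2)-\eps|\nabla'u|^2 .
\]
Hence \eqref{b2} gives
\begin{equation}\label{b3}
a(1-p^2)\to0,\qquad \eps|\nabla'u|^2\to0,\qquad a-\sigma^{-1}e\to0\qquad\text{in }L^1(Q_2).
\end{equation}

For $l<d$, the function $v=\partial_lu$ solves $\Delta v=\eps^{-2}W''(u)v+\partial_lH$. Multiply by $\eta^2v$, where $\eta\in C_c^\infty(Q_2)$ equals $1$ on $Q_1$, integrate by parts, and use Young's inequality. This yields $\int_{Q_1}|\nabla v|^2\le C\int_{Q_2}(\eps^{-2}v^2+H^2)$. Therefore
\begin{equation}\label{b4}
\int_{Q_1}\eps^3(H-\Delta'u)^2\,dy\le C\int_{Q_2}\bigl(\eps|\nabla'u|^2+\eps^3H^2\bigr)\,dy\to0 .
\end{equation}

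\medskip
\emph{Step 2: most vertical lines carry energy close to $\theta$.}
Take $\chi\in C_c^\infty((-1,1);[0,1])$ with $\chi=1$ on $[-\frac12,\frac12]$. On $B'=\{|y'|<1\}$ define
\[
m(y')=\frac1\sigma\int_{-1}^1\chi(y_d)\,e\,dy_d .
\]
By \eqref{b1}, $m\,dy'\to\theta\,dy'$ as Radon measures on $B'$. Integrating the first $d-1$ components of \eqref{stress} against $\chi(y_d)\,dy_d$, we find $\nabla'm=\dv'X+Y$, where
\[
X=\frac1\sigma\int_{-1}^1\chi\,\eps\nabla'u\otimes\nabla'u\,dy_d,\qquad
Y=-\frac1\sigma\int_{-1}^1\eps\,(\chi'\partial_du+\chi H)\nabla'u\,dy_d .
\]
By \eqref{b2}, \eqref{b3}, and the energy bound, $X$ and $Y$ tend to $0$ in $L^1(B')$. Lemma \ref{const} below shows that
\begin{equation}\label{b5}
m\to\theta\quad\text{in measure on }B' .
\end{equation}

\medskip
\emph{Step 3: the rotating function.}
With $\ii=\sqrt{-1}$, define
\[
Z=\cos(\pi w)+\ii\,p\sin(\pi w),\qquad |Z|\le1 .
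\]
On an exact transition layer we have $p=\pm1$ and $Z=\exp(\pm\ii\pi w)$, so $Z$ turns counterclockwise through the angle $\pi$ whether $u$ increases or decreases. In general, the definitions of $w$, $p$, and $H$ give
\[
\partial_dw=ap,\qquad \partial_dp=\frac{\eps(H-\Delta'u)}{1-u^2}-\frac{2u(1-p^2)}\eps .
\]
The first identity yields
\[
\partial_dZ-\ii\pi aZ=\ii\,\partial_dp\,\sin(\pi w)-\ii\pi a(1-p^2)\cos(\pi w).
\]
By \eqref{basic}, $0\le\sin(\pi w)\le\pi\eps a$. The second identity therefore yields
\[
|\partial_dZ-\ii\pi aZ|\le\pi(a/\sigma)^{1/2}\,\eps^{3/2}|H-\Delta'u|+3\pi a(1-p^2).
\]
As $a$ is bounded in $L^1(Q_1)$, the right side tends to $0$ in $L^1(Q_1)$ by \eqref{b3} and \eqref{b4}. Put $A(y)=\sigma^{-1}\int_{-1}^{y_d}e(y',\tau)\,d\tau$. Using the last statement in \eqref{b3}, we conclude that
\begin{equation}\label{b6}
\partial_d\bigl(\exp(-\ii\pi A)Z\bigr)\to0\quad\text{in }L^1(Q_1).
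\end{equation}

\medskip
\emph{Step 4: conclusion.}
Since $\sigma|\nabla w|\le e$, a subsequence of $w$ converges in $L^1(Q_1)$. By \eqref{b1} the limit is constant on each side of $P$. The two constants $w_\pm$ lie in $\{0,1\}$, because $\min\{w,1-w\}\le\eps a\to0$ in $L^1(Q_1)$.

Consider the slabs $S_\pm=B'\times\{\frac12<\pm y_d<1\}$. On $S_\pm$ we have $Z\to\cos(\pi w_\pm)$ in measure. The energy in these slabs tends to $0$ by \eqref{b1}. Hence $A\to0$ in $L^1(S_-)$ and $A-m\to0$ in $L^1(S_+)$, and by \eqref{b5}, $A\to\theta$ in measure on $S_+$. Thus the bounded function $\exp(-\ii\pi A)Z$ converges in $L^1$ to a constant on each slab. By \eqref{b6} the two constants agree:
\[
\exp(-\ii\pi\theta)\cos(\pi w_+)=\cos(\pi w_-).
\]
Both cosines are $\pm1$. So $\theta$ is an integer, and it is odd exactly when $w_+\ne w_-$.

Finally, suppose that $\mu$ has unit density. By \eqref{basic}, $\|\nabla\psi\|=\gamma\mu$ for a function $\gamma\le1$. We may assume that $\theta=1$ and that $0$ is a Lebesgue point of $\gamma$. Then $w_+\ne w_-$, so by \eqref{b1}, $\psi(r_j\,\cdot)$ converges in $L^1(Q_1)$ to the characteristic function of a half-space. Lower semicontinuity gives
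\[
\omega_{d-1}\le\liminf_{j\to\infty}r_j^{1-d}\|\nabla\psi\|(B_{r_j}(0))=\gamma(0)\,\omega_{d-1}.
\]
Hence $\gamma=1$ $\mu$-a.e.
\end{proof}

\section{Proofs of main theorems}
\begin{proof}[Proof of Theorem \ref{main1}]
We pass to subsequences without relabeling. Claim (c) follows from \eqref{willmore} and a diagonal argument.

\medskip
\emph{Proof of (a) and (b).}
For $\eta\in C^1(\Omega)$, the functions $t\mapsto\int\eta\,d\mu_t^\eps$ are bounded and have uniformly bounded variation on each $[0,T]$, by \eqref{local}, \eqref{energy}, and \eqref{willmore}. Apply Helly's theorem to a countable set of such $\eta$ that is dense in $C(\Omega)$ and contains $1$. We obtain $\mu_t^\eps\to\mu_t$ for all $t\ge0$, and $\mu_t(\Omega)$ is continuous in $t$ outside a countable set $B$.

By \eqref{wbounds} and the Arzel\`a--Ascoli theorem, $w$ converges in $C([0,T];L^1(\Omega))$ for every $T$. The limit $\psi$ lies in $BV(\Omega\times(0,T))$ and is $\frac12$-H\"older continuous with values in $L^1(\Omega)$. The functions $\psi^\eps$ have the same limit, and a subsequence converges a.e. We have $\psi(\cdot,0)=\chi_{U_0}$ by (A3), $\psi(\cdot,t)\in\mathcal K$ by \eqref{K}, and $\|\nabla\psi(\cdot,t)\|\le\mu_t$ by $\sigma|\nabla w|\le e$. This proves (b).

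By \eqref{willmore} and Fatou's lemma, for a.e.\ $t$ there is a subsequence along which $|\lambda^\eps(t)|^2+\int\eps H^2dx$ is bounded. For such $t$, Theorem \ref{static} shows that $\mu_t$ is integral. Moreover, for $s>t$, \eqref{energy} gives
\[
\sigma\mu_s^\eps(\Omega)\le E^\eps(t)=\sigma\mu_t^\eps(\Omega)+\tfrac12\eps^\alpha\lambda^\eps(t)^2,
\]
so $\mu_s(\Omega)\le\mu_t(\Omega)$. By continuity this extends to every $t\notin B$, which proves (a).

\medskip
\emph{Proof of (d).}
Put $d\mu=d\mu_tdt$. By dominated convergence, $d\mu_t^\eps dt\to d\mu$ on $\Omega\times[0,\infty)$. By (b), $\nabla\psi(\cdot,t)\,dt=\vec g\,d\mu$ for a Borel field with $|\vec g|\le1$. Set $\vec f=-\lambda\vec g$, and note that $\sqrt{2W(\varphi)}\nabla\varphi=\sigma\nabla w$. For smooth $\zeta$ with compact support, $\int w\dv\zeta\,dx$ converges uniformly in $t$. Hence, by (c),
\begin{align*}
\iint-\lambda^\eps\nabla w\cdot\zeta\,dxdt&=\iint\lambda^\eps w\dv\zeta\,dxdt\\
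&\to\iint\lambda\psi\dv\zeta\,dxdt=\int\vec f\cdot\zeta\,d\mu .
\end{align*}
Since $\lambda^\eps\nabla w$ is bounded in $L^1(\Omega\times(0,T))$, the convergence extends to continuous $\zeta$. This proves (d).

\medskip
\emph{Proof of (e).}
We may assume that, as Radon measures on $\Omega\times[0,\infty)$,
\begin{equation}\label{limits}
\frac\eps\sigma\nabla\varphi\otimes\nabla\varphi\to N\mu,\qquad
-\frac\eps\sigma H\nabla\varphi\to\vec h\mu,\qquad
-\frac\eps\sigma\varphi_t\nabla\varphi\to\vec v\mu,
\end{equation}
where $N\ge0$, $\tr N\le1$, and $\vec h,\vec v\in L^2_{loc}(\mu)$. Indeed, the claim on $N$ follows from \eqref{basic}. By the Cauchy--Schwarz inequality, \eqref{energy}, and \eqref{willmore}, each of the two vector valued limits, tested with $\zeta\in C_c(\Omega\times[0,T);\R^d)$, is bounded by
\begin{equation}\label{CS}
C_T\Bigl(\int N\zeta\cdot\zeta\,d\mu\Bigr)^{1/2}\le C_T\|\zeta\|_{L^2(\mu)},
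\end{equation}
so the Riesz representation theorem provides $\vec h$ and $\vec v$. Multiplying \eqref{ac2} by $-\nabla\varphi/\sigma$ and using (d), we get $\vec v=\vec h+\vec f$.

Pass to the limit in \eqref{stress} and use a countable dense set of test fields. For a.e.\ $t$ we obtain
\[
\int_\Omega(I-N)\cdot\nabla\zeta\,d\mu_t=-\int_\Omega\vec h\cdot\zeta\,d\mu_t\qquad\text{for all }\zeta\in C^1(\Omega;\R^d).
\]
Thus $(\mu_t,N(\cdot,t),|\vec h|\mu_t)$ is admissible. Since $\mu_t$ is integral, Lemma \ref{tangent} applies and gives $I-N=T_x\mu_t$. So $\vec h$ is the generalized mean curvature vector of $\mu_t$. It also follows that $\tr N=1$, which by \eqref{basic} means
\begin{equation}\label{xi}
\int_0^T\!\!\int_\Omega|\xi|\,dxdt\to0\qquad\text{for every }T>0 .
\end{equation}

By density, the first expression in \eqref{CS} bounds $|\int\vec v\cdot\zeta\,d\mu|$ for every $\zeta\in L^2(\mu)$ that vanishes for $t\ge T$. Take $\zeta=(I-N)\vec v$ for $t<T$. Then $N\zeta=0$, so $(I-N)\vec v=0$, that is, $\vec v\perp T_x\mu_t$. Next, integrating \eqref{local} in time for $\eta\in C^1_c(\Omega\times(0,T))$ gives
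\[
\Bigl|\iint(\eta_te-\eps\varphi_t\nabla\varphi\cdot\nabla\eta)\,dxdt\Bigr|=\Bigl|\iint\eps\eta H\varphi_t\,dxdt\Bigr|\le C_T\sup|\eta| .
\]
In the limit this is (3) of Definition \ref{L2}. Hence $\{\mu_t\}$ is an $L^2$-flow.

The first equality in \eqref{velocity} is the third limit in \eqref{limits}. For the second, we claim that
\[
\bigl|\chi_{G_i}e-\eps|\nabla\varphi|^2\bigr|\,|\vec v^{\,\eps}|\le\sqrt\eps\,|\varphi_t|\,|\xi|^{1/2}.
\]
Indeed, the first factor on the left equals $\min\{|\xi|,\eps|\nabla\varphi|^2\}\le\sqrt\eps\,|\nabla\varphi|\,|\xi|^{1/2}$. The right side tends to $0$ in $L^1(\Omega\times(0,T))$ by \eqref{energy} and \eqref{xi}. Finally, $e\le2|\xi|$ outside $G_i$, so the last assertion also follows from \eqref{xi}.
\end{proof}

Huisken's monotonicity formula \cite{Hu90}, in the form of \cite{Il,T17}, is needed only for the second theorem.

\begin{proof}[Proof of Theorem \ref{main2}]
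\emph{Proof of (a).}
For $y\in\R^d$ and $t<s$, let
\[
\rho(x,t)=(4\pi(s-t))^{-\frac{d-1}2}\exp\Bigl(-\frac{|x-y|^2}{4(s-t)}\Bigr).
\]
Put $q=\nabla\rho\cdot\nabla\varphi/\rho$ and $g=\lambda^\eps(1-\varphi^2)/\eps$, so that $\varphi_t=H+g$. Combining \eqref{local} for $\eta=\rho$ with \eqref{stress} tested against $\nabla\rho$, both over $\R^d$, we get
\begin{align*}
\sigma\frac d{dt}\int\rho\,d\mu^\eps_t={}&\int\bigl((\rho_t+\Delta\rho)e-\eps\nabla^2\rho\,\nabla\varphi\cdot\nabla\varphi+\eps\rho q^2\bigr)dx\\
&-\int\eps\rho\bigl((H+q)^2+g(H+q)\bigr)dx .
\end{align*}
The first integrand equals $\rho\xi/(2(s-t))\le0$. The second line is at most $\frac14\int\eps\rho g^2dx\le\frac12|\lambda^\eps|^2\int\rho e\,dx$. By Gronwall's inequality and \eqref{lam}, for $t<s\le T$,
\begin{equation}\label{huisken}
\int\rho(\cdot,t)\,d\mu_t\le\exp\bigl(C(T+\mu_0(\Omega)-\mu_T(\Omega))\bigr)\int\rho(\cdot,0)\,d\mu_0 .
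\end{equation}

Now $\mu_0(\Omega)$ is the perimeter of $U_0$, and $\mu_T(\Omega)$ is at least the perimeter of $U_T$. Also $\Ld(U_T\triangle U_0)\le C\sqrt T$ by \eqref{wbounds}. By the lower semicontinuity of the perimeter at $U_0$, there is $T_1=T_1(d,U_0)>0$ for which the exponential in \eqref{huisken} is at most $\frac54$ when $T\le T_1$. On a fixed small scale, $M_0$ is a graph of small slope near each of its points. So after decreasing $T_1$, we have $\int\rho(\cdot,0)\,d\mu_0\le\frac32$ for all $y$ and all $s\le T_1$.

If $t<T_1$ and $\mu_t$ has an approximate tangent space at $y$ with multiplicity $\theta$, then letting $s\downarrow t$ in \eqref{huisken} gives $\theta\le\frac{15}8<2$. Thus $\mu_t$ has unit density for a.e.\ $t<T_1$, and (a) follows from the last assertion of Theorem \ref{static}.

\medskip
\emph{Proof of (b).}
By (a), we have $\vec f=-\lambda\vec\nu$ and $N=\vec\nu\otimes\vec\nu$ for $t<T_1$. In particular $\vec v=\vec h-\lambda\vec\nu$. For a continuous field $\zeta$,
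\[
w_t-\frac\eps\sigma\varphi_t\nabla\varphi\cdot\zeta=\frac{\varphi_t}\sigma\,(1-\varphi^2-\eps\nabla\varphi\cdot\zeta).
\]
By \eqref{limits} and \eqref{xi}, as measures on $\Omega\times(0,T_1)$,
\[
\frac{(1-\varphi^2-\eps\nabla\varphi\cdot\zeta)^2}{\sigma\eps}
=\frac{e+|\xi|}\sigma-2\nabla w\cdot\zeta+\frac\eps\sigma(\nabla\varphi\cdot\zeta)^2\to(1-\vec\nu\cdot\zeta)^2\mu .
\]
The Cauchy--Schwarz inequality and \eqref{energy} therefore give
\[
\Bigl|\iint\psi\eta_t\,dxdt-\int\eta\,\vec v\cdot\zeta\,d\mu\Bigr|\le C\Bigl(\int\eta^2(1-\vec\nu\cdot\zeta)^2d\mu\Bigr)^{1/2}.
\]
Letting $\zeta\to\vec\nu$ in $L^2(\mu)$ proves \eqref{BV}. Since the volume is constant, \eqref{BV} with $\eta=\eta(t)$ gives $\int_{\partial^*U_t}\vec v\cdot\vec\nu\,d\Hd=0$ for a.e.\ $t$. Inserting $\vec v=\vec h-\lambda\vec\nu$ yields the formula for $\lambda$.
\end{proof}

\section{Appendix}
\begin{lemma}[cf.\ \cite{Al86}]\label{const}
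Let $B'$ be the unit ball of $\R^n$, $n\ge1$. Suppose that $m_j\ge0$, $X_j$, and $Y_j$ are of class $C^1$ on $B'$ and satisfy $\nabla m_j=\dv X_j+Y_j$. If $X_j,Y_j\to0$ in $L^1(B')$ and $m_j\,dx\to\theta\,dx$ as Radon measures for a constant $\theta$, then $m_j\to\theta$ in measure.
\end{lemma}
\begin{proof}
Fix $\eta\in C_c^\infty(B')$ and put $v_j=\eta(m_j-\theta)$. Then
\[
\nabla v_j=\dv(\eta X_j)+F_j,\qquad F_j=(m_j-\theta)\nabla\eta-X_j\nabla\eta+\eta Y_j .
\]
The fields $F_j$ are supported in the support of $\eta$, are bounded in $L^1$, and tend to $0$ as measures. Since $v_j=\sum_l\partial_l\Gamma*\partial_lv_j$, we have
\[
v_j=\sum_{l,l'}\partial_l\partial_{l'}\bigl(\Gamma*(\eta X_j^{ll'})\bigr)+\sum_l\partial_l\Gamma*F_j^l .
\]
The first sum tends to $0$ in measure by (F3). For the second, write $\partial_l\Gamma$ on $B_2(0)$ as a continuous function on $\R^n$ plus a function of $L^1$-norm at most $\delta$. The convolution of the first part with $F^l_j$ tends to $0$ pointwise and boundedly on $B'$. The convolution of the second part has $L^1(B')$-norm at most $C\delta$. So the second sum tends to $0$ in $L^1(B')$. As $\eta$ is arbitrary, the lemma follows.
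\end{proof}

\begin{remark}\label{nonint}
We explain why $G_i$ cannot simply be omitted in \eqref{velocity}. Fix $\eps=\eps_i$. The function $\varphi_0^\eps$ of \cite[(2.7)]{T} equals a constant $c$ with $0<|c|<1$ on some ball $B_{2r}(x_0)$. On this ball, $\varphi_t(\cdot,0)=2c(1-c^2)/\eps^2\ne0$. Hence $|\varphi_t|e$ has a positive lower bound on $S=B_r(x_0)\times(0,t_0)$ for small $t_0$. Each derivative $\partial_l\varphi$ solves a heat equation with bounded potential and vanishes initially on $B_{2r}(x_0)$. Comparison with the heat kernel gives $|\nabla\varphi|\le C_\eps t$ on $S$. Finally, $\varphi(\cdot,t)$ is real analytic and nonconstant for small $t>0$, so $\nabla\varphi\ne0$ a.e.\ on $S$. Therefore $|\vec v^{\,\eps}|e\ge c_\eps/t$ a.e.\ on $S$ for some $c_\eps>0$, and $\iint_S|\vec v^{\,\eps}|\,d\mu_t^\eps dt=\infty$.
\end{remark}

\end{document}
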